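# Property $R_\infty$ for arithmetic Borel subgroups and the Coxeter number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a Borel subgroup of a split reductive group with irreducible root system over a global field $K$. We determine when every $S$-arithmetic subgroup of $B(K)$ has property $R_\infty$. Apart from explicit exceptions in types $A_1$ and $A_2$, this happens exactly when the Coxeter number exceeds an invariant $w(K,S)$ that counts roots of unity which are norms. Types $A,D,E$ are covered in every characteristic, and the other types outside small characteristics. We also prove that upper triangular groups of size at least $3$ over any infinite finitely generated domain have $R_\infty$, and we prove a conjecture of Dekimpe, Lins de Araujo and Santos Rego.

## 1. Introduction

For an automorphism $\varphi$ of a group $\Gamma$, the *Reidemeister number* $R(\varphi)$ is the number of orbits of the action $g\cdot x=gx\varphi(g)^{-1}$ of $\Gamma$ on itself. The set of these numbers is the *Reidemeister spectrum* of $\Gamma$. The group has *property $R_\infty$* if its spectrum is $\{\infty\}$. We write $\mathbf B_n$, $\mathbb P\mathbf B_n$ and $\mathbf U_n$ for the upper triangular group, its quotient by scalars, and the unitriangular group.

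### Previous results

Lins de Araujo and Santos Rego [LS2, Theorem 1.1] found, in each characteristic, a global field and particular $S$-arithmetic subgroups of $\mathbb P\mathbf B_n$ that fail $R_\infty$ for $n=2$ and have it for $n\ge4$. Their tool [LS2, Theorem 1.2] concerns a domain $A$ with $A^\times$ finitely generated. It gives $R_\infty$ for $\mathbf B_n(A)$ and $\mathbb P\mathbf B_n(A)$, $n\ge4$, provided that for every ring automorphism $\sigma$ the maps $x\mapsto\sigma x$ and $(x,y)\mapsto(\sigma y,\sigma x)$ have infinite Reidemeister number. Their Problems 1.3 and 1.4 ask about $n=3$ and about other Lie types. A second criterion, which reduces the question to the affine group of $A$, appears in [LS1].

The strongest later result I know is due to Dekimpe, Lins de Araujo and Santos Rego [DLS, Theorem 1.4]. Let $\mathbf S_n^I(A)\le\mathbf B_n(A)$ consist of the matrices whose diagonal entries outside $I\subseteq\{1,\dots,n\}$ are $1$. Suppose that $n\ge4$, that $I$ meets every pair $\{i,i+1\}$, and that $\mathbf S_n^I(A)$ is finitely generated. They prove $R_\infty$ when $A$ has characteristic zero or is one of certain localizations of $\mathbb F_q[X]$. They conjecture it for every infinite domain [DLS, Conjecture 1.7]. They also record $\mathbf B_2$ and $\mathbb P\mathbf B_2$ over $\mathbb F_q[X^{\pm1}]$ as open.

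For a domain $A$ of characteristic zero with finitely generated additive group, Nasybullov [N] proved that $\mathbf U_n(A)$ has $R_\infty$ if $n>2|A^\times|$ and fails it if $n\le|A^\times|$. Related results cover lamplighter groups [GW] and non-polycyclic nilpotent-by-abelian groups of type $\mathrm{FP}_\infty$ [GK].

### New results

Throughout, $\Phi$ is a reduced irreducible root system with simple roots $\Delta=\{\alpha_1,\dots,\alpha_r\}$ and Coxeter number $h$. For $n\times n$ matrices, $h=n$. The field $K$ has characteristic $p\ge0$, and we always assume

$$p\ne2\ \text{ if $\Phi$ has two root lengths},\qquad p\neq3\ \text{ if }\Phi=G_2. \tag{$*$}$$

Let $K$ be a global field and $S$ a finite nonempty set of places containing the archimedean ones. An *$S$-arithmetic subgroup* is a subgroup of the $K$-points commensurable with the $\mathcal O_S$-points. The group $\operatorname{Aut}K$ is finite. For $\sigma\in\operatorname{Aut}K$, let $\operatorname{Nm}_\sigma$ be the norm to the fixed field $K^\sigma$, and let $\mu(K)$ be the group of roots of unity of $K$. Put

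$$W(\sigma)=\mu(K)\cap\operatorname{Nm}_\sigma(K^\times),\qquad w(K,S)=\max\{|W(\sigma)| : S\text{ is a single }\langle\sigma\rangle\text{-orbit}\}.$$

We call such $\sigma$ *transitive on $S$*. If there is none, we set $w(K,S)=0$.

**Theorem A.** *Let $B$ be a Borel subgroup of a split reductive $K$-group with root system $\Phi$. Some $S$-arithmetic subgroup of $B(K)$ fails to have $R_\infty$ if and only if one of the following holds.*

1. *$h\le w(K,S)$.*
2. *$\Phi=A_2$, $|S|=1$ and $p\ne2$.*
3. *$\Phi=A_1$, and $K$ has a subfield $K_0$ with $1<[K:K_0]<\infty$ and the following property. Each place in the set $S_0$ of places below $S$ has only one extension to $K$, and $w(K_0,S_0)\ge1$.*

**Theorem B.** *Suppose that the group is adjoint, that $r\ge2$, and that (2) does not hold. Then every $S$-arithmetic subgroup of $B(K)$ has finite Reidemeister spectrum. In case (2), some $S$-arithmetic subgroup has infinite spectrum.*

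An explicit bound is given in Section 7. The next theorem is not restricted to arithmetic rings.

**Theorem C.** *Let $A$ be an infinite domain with fraction field $K$. Let $B=U\rtimes T$ be the standard Borel subgroup of the adjoint Chevalley group of type $\Phi$.*

*(a) Suppose that $A$ is a finitely generated ring and $r\ge2$. Let $Q\le T(A)$. Suppose that $(\alpha)_{\alpha\in O}\colon Q\to(A^\times)^O$ is onto for some orbit $O\subseteq\Delta$ of the group of diagram automorphisms. Then $U(A)\rtimes Q$ has $R_\infty$.*

*(b) Suppose that $A^\times$ is finitely generated and that $A/(1-\sigma)A$ is infinite for all $\sigma\in\operatorname{Aut}A$. Both conditions hold if $A$ is a finitely generated ring. If $r\ge2$, or if $r=1$ and $A^\times$ generates the field $K$, then $B(A)$ has $R_\infty$.*

Part (b) extends [LS2, Theorem 1.2] to $n=3$ and to all Lie types. It removes the hypothesis on the flip map and shows that the other hypotheses are automatic for finitely generated domains.

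**Corollary D.** *Conjecture 1.7 of [DLS] is true. For every infinite finitely generated domain $A$, the groups $\mathbf B_n(A)$ and $\mathbb P\mathbf B_n(A)$ have $R_\infty$ for all $n\ge3$. For $A=\mathbb F_q[X^{\pm1}]$ this also holds for $n=2$.*

Section 8 solves Problem 1.3 of [LS2] and fills in the unknown entries of its Table 1. Theorems A and B address Problem 1.4, although they do not list the spectrum of each individual group. Reducible root systems and the characteristics excluded by $(*)$ are not treated.

The arguments of [LS2] and [DLS] use Levchuk's description of $\operatorname{Aut}\mathbf U_n(A)$ [Le], which does not apply to arbitrary commensurable groups. Section 3 proves a substitute. It recovers the field from the commutator map, an idea going back to Mal'cev and developed by Myasnikov [M]. Counting fixed points in finite quotients follows Jabara [J] and [LS2].

## 2. Preliminaries

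Write $\iota_g$ for conjugation by $g$. Recall that $R(\iota_g\varphi)=R(\varphi)$ for inner automorphisms $\iota_g$.

On an abelian group, $R(\varphi)=|\operatorname{coker}(1-\varphi)|$. On a finitely generated abelian group $Q$, this is finite exactly when $\delta=\det(1-\varphi\mid Q\otimes\mathbb R)$ is nonzero. In that case $\operatorname{Fix}\varphi$ is finite and $R(\varphi)=|\delta|\,|\operatorname{Fix}\varphi|$.

**Lemma 1** (standard). *Let $H\trianglelefteq G$ with $G/H$ abelian. Let $\varphi\in\operatorname{Aut}G$ satisfy $\varphi(H)=H$ and induce $\bar\varphi$ on $G/H$. Then*

$$R(\bar\varphi)\le R(\varphi)\le R(\bar\varphi)\sup_{g\in G}R(\iota_g\varphi|_H),\qquad R(\varphi|_H)\le|\operatorname{Fix}\bar\varphi|\,R(\varphi).$$

*Proof.* The first inequality is clear. Every $\varphi$-class meets one of $R(\bar\varphi)$ chosen cosets $Hg$, and the $H$-orbits in $Hg$ correspond to the classes of $\iota_g\varphi|_H$. This gives the second. For the third, if $x$ and $gx\varphi(g)^{-1}$ both lie in $H$, then $gH\in\operatorname{Fix}\bar\varphi$. ∎

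In particular, if $G/H$ is finitely generated and $R(\varphi)<\infty$, then $R(\varphi|_H)<\infty$.

Except in Section 7.4, $B=U\rtimes T$ is adjoint. Thus the simple roots identify $T(A)$ with $(A^\times)^r$. Let $U_k$ be generated by the root groups of height at least $k$, and put

$$\mathfrak u_k=U_k(K)/U_{k+1}(K)=\bigoplus_{\operatorname{ht}\alpha=k}Ke_\alpha,\qquad \mathfrak u=\bigoplus_{k=1}^{h-1}\mathfrak u_k,\qquad e_i=e_{\alpha_i}.$$

Group commutators induce the Chevalley bracket on $\mathfrak u$. By $(*)$, $[e_\alpha,e_\beta]\ne0$ whenever $\alpha+\beta$ is a root. Hence $\mathfrak u_1$ generates $\mathfrak u$, and

$$[x,\mathfrak u_1]\ne0\qquad\text{for }0\ne x\in\mathfrak u_k,\ k<h-1. \tag{2.1}$$

Let $A$ be an infinite domain with fraction field $K$. A *lattice* in $K^d$ is an additive subgroup commensurable with $A^d$. We use two elementary facts about a lattice $M$.

- Finitely many vectors can be moved into $M$ by a common nonzero factor from $A$.
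- For $a\in A$, the subgroup $\{x\in M:ax\in M\}$ has finite index in $M$.

Let $\Gamma\le B(K)$ be such that $N=\Gamma\cap U(K)$ is commensurable with $U(A)$. Let $Q\cong\Gamma/N$ be the image of $\Gamma$ in $T(K)$. Put $N_k=N\cap U_k(K)$ and $M_k=N_k/N_{k+1}$. Then $M_k$ is a lattice in $\mathfrak u_k$. Define additive subgroups $M_k'\le M_k$ by $M'_1=M_1$ and $M'_{k+1}=[M_1,M'_k]$.

**Lemma 2.** *Each $N_k$ is characteristic in $\Gamma$.*

*Proof.* If $g\in\Gamma\setminus N$ has image $t\in Q$, then $\alpha_i(t)\ne1$ for some $i$. Choose $n\in N$ with nonzero $e_i$-coordinate. Commutation with $g$ multiplies this coordinate by $\alpha_i(t)-1$, so no commutator $[g,[g,\dots,[g,n]]]$ is trivial. Hence $g$ lies in no nilpotent normal subgroup, and $N$ is the largest such subgroup.

Since $M_1$ spans $\mathfrak u_1$, (2.1) shows that the $N_k$ form the upper central series of $N$. ∎

So $\varphi\in\operatorname{Aut}\Gamma$ induces automorphisms $\bar\varphi$ of $Q$ and $\varphi_k$ of $M_k$. They respect brackets, and

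$$\varphi_k\circ\operatorname{Ad}(t)=\operatorname{Ad}(\bar\varphi t)\circ\varphi_k\qquad(t\in Q). \tag{2.2}$$

Since $N$ acts trivially on each $M_k$, repeated use of Lemma 1 gives

$$R(\bar\varphi)\le R(\varphi)\le R(\bar\varphi)\,\sup_{t\in Q}\prod_kR(\operatorname{Ad}(t)\varphi_k). \tag{2.3}$$

## 3. The form of an automorphism

Keep this notation and fix $\varphi\in\operatorname{Aut}\Gamma$.

**Lemma 3.** *Let $r=1$, so that $M_1\subseteq K$ and $Q\le K^\times$. Let $K_0$ be the subfield generated by $Q$. Then $\bar\varphi$ extends to some $\sigma\in\operatorname{Aut}K_0$, and $\varphi_1$ extends to a $\sigma$-semilinear bijection of $K_0M_1$.*

*Proof.* By (2.2), an integer combination $\sum n_tt$ vanishes in $K$ if and only if $\sum n_t\bar\varphi(t)$ does. So $\bar\varphi$ extends to an automorphism of the subring generated by $Q$, and $\varphi_1$ is semilinear over this subring. Now localize. ∎

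**Proposition 4.** *Let $r\ge2$. There are $\sigma\in\operatorname{Aut}K$ and a $\sigma$-semilinear graded Lie automorphism $\theta$ of $\mathfrak u$ that agrees with $\varphi_k$ on $M'_k$ for every $k$. If $N=U(A)$, then $\sigma(A)=A$.*

*Proof.* Fix $a\in A$. The additive map $f(x)=\varphi_1(a\varphi_1^{-1}x)$ is defined on a lattice $L\le M_1$. For $x\in L$ and $y\in M_1$ we have

$$[fx,y]=\varphi_2\big(a\,\varphi_2^{-1}[x,y]\big).$$

Thus $[fx,y]$ depends only on $[x,y]$.

Let $b\in K$ and $x,bx\in L$. Whenever $y,by\in M_1$, it follows that $[f(bx),y]=[fx,by]=[bfx,y]$. These $y$ span $\mathfrak u_1$, so (2.1) gives $f(bx)=bf(x)$. Hence $f$ extends to a $K$-linear endomorphism of $\mathfrak u_1$. By scaling, $[fx,y]$ still depends only on $[x,y]$. In particular,

$$[fx,x]=0,\qquad [fx,y]=[x,fy].$$

Write $fe_j=\sum_if_{ij}e_i$, and let $i\ne j$. If $i$ is adjacent to $j$ in the Dynkin diagram, then $[fe_j,e_j]=0$ gives $f_{ij}=0$. Otherwise choose a neighbour $k$ of $i$. The coefficient of $e_{\alpha_i+\alpha_k}$ in $[fe_j,e_k]=[e_j,fe_k]$ again gives $f_{ij}=0$. The same identity gives $f_{jj}=f_{kk}$ for adjacent $j,k$. Therefore $f$ is a scalar $\sigma(a)$, and

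$$\varphi_1(ax)=\sigma(a)\varphi_1(x)\qquad\text{whenever }x,ax\in M_1. \tag{3.1}$$

It follows that $\sigma\colon A\to K$ is an injective ring homomorphism, so it extends to $K$. Formula (3.1) then holds for all $a\in K$. Indeed, write $a=b/c$ with $b,c\in A$ and $bx\in M_1$. Then $\sigma(c)\varphi_1(ax)=\varphi_1(bx)=\sigma(b)\varphi_1(x)$. The same construction for $\varphi^{-1}$ gives an inverse of $\sigma$. Thus $\varphi_1$ extends to a $\sigma$-semilinear bijection $\theta$ of $\mathfrak u_1$.

Define $\theta$ on sums of iterated brackets of $k$ elements of $\mathfrak u_1$ by applying it to each entry. To see that this is well defined, suppose that such a sum is zero. Multiply all entries by a common $b\ne0$ that moves them into $M_1$, apply $\varphi_k$, and divide by $\sigma(b)^k$. The transformed sum is therefore zero. This gives the required automorphism of $\mathfrak u$.

If $M_1=A^r$, then (3.1) gives $\sigma(A)\subseteq A$. The same holds for $\sigma^{-1}$. ∎

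Let $\deg i$ be the number of neighbours of $i$ in the Dynkin diagram. A *leaf* is a vertex of degree $1$. Put $\ell(i)=\deg i$, except that $\ell(i)=0$ for the long leaf in types $B_2$, $B_3$ and $G_2$.

**Proposition 5.** *Let $r\ge2$. If $\Phi=A_2$ and $p\ne2$, assume that $\alpha_1(t)\ne\alpha_2(t)$ for some $t\in Q$. Then there are an $\ell$-preserving permutation $\pi$ of the vertices and $c_j\in K^\times$ such that*

$$\theta e_j\in c_je_{\pi j}+\operatorname{span}\{e_i:\ell(i)<\ell(j)\}.$$

*Proof.* Put $x=\theta e_j=\sum x_ie_i$. Since $\theta$ is bijective, it suffices to show that $\ell\le\ell(j)$ on the support of $x$, with equality at no more than one vertex.

The map $\operatorname{ad}x\colon\mathfrak u_1\to\mathfrak u_2$ has the same rank as $\operatorname{ad}e_j$, namely $\deg j$. Up to sign, its coordinates are the forms $y\mapsto x_ay_b-x_by_a$, one for each edge $\{a,b\}$. If $x_i\ne0$, the forms of the edges at $i$ are independent. Hence $\deg i\le\deg j$.

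Suppose that equality holds, and that $x_{i'}\ne0$ for some $i'\ne i$. A neighbour of $i'$ that is neither $i$ nor adjacent to $i$ would give one more independent form, so there is none. Since the diagram is a tree, $i'$ is then a leaf.

Thus two vertices of the support can both have degree $\deg j$ only if $j$ is a leaf and the two vertices are *twins*, meaning leaves that are adjacent or have a common neighbour. Twins occur only in rank $2$ and in types $A_3,B_3,C_3,D_n$. We treat these in four cases.

*Types $B_2,B_3,G_2$.* It suffices to show that $\theta e_j\in Ke_j$ when $j$ is the long leaf. Here $(\operatorname{ad}e_j)^2\mathfrak u_1=0$, so $(\operatorname{ad}x)^2\mathfrak u_1=0$. Let $i$ be the short leaf and $k$ its neighbour. The coefficient of $e_{2\alpha_i+\alpha_k}$ in $[x,[x,e_k]]$ is a nonzero multiple of $x_i^2$. Hence $x_i=0$.

*Types $A_3,C_3,D_n$ with $p\ne2$.* For every leaf $j$ we again have $(\operatorname{ad}x)^2\mathfrak u_1=0$. Let $i,i'$ be twins with common neighbour $k$. The component of $[x,[x,e_k]]$ of weight $\alpha_i+\alpha_{i'}+\alpha_k$ is $2x_ix_{i'}[e_i,[e_{i'},e_k]]$. Hence $x_ix_{i'}=0$.

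*Type $A_2$ with $p\ne2$.* By (2.2), $\theta$ maps the two eigenlines of $\operatorname{Ad}(t)$ to eigenlines of $\operatorname{Ad}(\bar\varphi t)$ with distinct eigenvalues. These are the coordinate lines.

*Characteristic $2$.* By $(*)$, $\Phi$ is simply laced. Let $g_l(s)$ denote the root element for $\alpha_l$. It lies in $N$ for all $s$ in a finite-index subgroup of $A$, and then $\varphi(g_l(s))$ has class $\sigma(s)\theta e_l$ in $\mathfrak u_1$.

Two adjacent vertices define a quotient $U(K)\to\mathbf U_3(K)$. A matrix there with superdiagonal $(a,b)$ has a square with corner entry $ab$. Since $\varphi(g_l(s))^2=1$, no $\theta e_l$ has two adjacent vertices in its support. This settles $A_2$.

Now let $i,i'$ be twins with common neighbour $k$. Let $\psi\colon N\to\mathbf U_4(K)$ be $\varphi$ followed by the quotient defined by the path $i,k,i'$. Choose $l$ such that the $e_k$-coordinate $c$ of $\theta e_l$ is nonzero. By the previous paragraph, $\psi(g_l(z))$ has zero entries in positions $(1,2)$ and $(3,4)$. Its $(2,3)$-entry is $c\sigma(z)$.

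For $g,y\in\mathbf U_4(K)$ with $y_{12}=y_{34}=0$, matrix multiplication in characteristic $2$ gives

$$[g,y]_{14}=g_{12}y_{24}+g_{34}y_{13}+g_{12}g_{34}y_{23}.$$

Hence, for some function $\lambda$ that does not depend on $s$,

$$\psi\big([g_j(s),g_l(z)]\big)_{14}=\sigma(s)\lambda(z)+x_ix_{i'}c\,\sigma(s)^2\sigma(z).$$

Fix $a\in A\setminus\{0,1\}$, and fix $z\ne0$ with $g_l(z),g_l(az)\in N$. There are infinitely many $s$ with $g_j(s),g_j(as)\in N$. For all of them,

$$[g_j(as),g_l(z)]=[g_j(s),g_l(az)].$$

Applying $\psi$ gives a polynomial identity in $\sigma(s)$. Its quadratic coefficient is $x_ix_{i'}c\,\sigma(z)\sigma(a^2-a)$, which must vanish. Therefore $x_ix_{i'}=0$. ∎

Extend $\ell$ and $\pi$ additively to the root lattice. Since $\mathfrak u_1$ generates $\mathfrak u$, the map $\theta$ is block triangular with respect to $\ell$. Its block diagonal part $\theta_0$ is a semilinear Lie automorphism with $\theta_0e_j=c_je_{\pi j}$. It sends weight $\alpha$ to weight $\pi\alpha$. So $\pi$ preserves $\Phi$ and is a diagram automorphism. Consequently

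$$\theta_0=\operatorname{Ad}(c)\circ\hat\pi\circ\sigma\qquad\text{for some }c\in T(K). \tag{3.2}$$

Here $\hat\pi$ is the automorphism $e_j\mapsto e_{\pi j}$, and $\sigma$ acts on coordinates. Comparing coefficients in (2.2) gives

$$\alpha_{\pi j}(\bar\varphi t)=\sigma(\alpha_j(t))\qquad(t\in Q). \tag{3.3}$$

If $N=U(A)$, then $\theta$ and $\theta^{-1}$ preserve $A^r$ and its filtration by $\ell$. In that case every $c_j$ is a unit, so $c\in T(A)$.

## 4. Proofs of Theorem C and Corollary D

Let $A$ be an infinite finitely generated domain. Then $A^\times$ is finitely generated, by Roquette's theorem [La, Chapter 2, §7]. We also need the following fact.

**Lemma 6.** *For such $A$, any $\sigma\in\operatorname{Aut}A$ and any $k$, there is a $\sigma$-stable ideal $J$ of finite index with $|(A/J)^\sigma|\ge2^k$. In particular, $A/(1-\sigma)A$ is infinite.*

*Proof.* The maximal ideals of $A$ have finite index and intersect in zero, so there are infinitely many. Only finitely many have a given index, so their $\sigma$-orbits are finite. Let $J$ be the intersection of the ideals in $k$ distinct orbits. Then $A/J$ is a product of $k$ nonzero $\sigma$-stable rings, so it has at least $2^k$ fixed idempotents. On the finite group $A/J$, the kernel and cokernel of $1-\sigma$ have the same order. ∎

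*Proof of Theorem C.* Suppose that $R(\varphi)<\infty$. In part (b), put $Q=T(A)$. In both parts $Q$ is finitely generated, so Lemma 1 gives $R(\varphi_1)<\infty$. This remains true after composing $\varphi$ with an inner automorphism.

Let $r\ge2$. In part (b), choose for $O$ an orbit on which $\ell$ is maximal. Proposition 5 applies: in type $A_2$ we have $Q=T(A)$, and $t=(1,-1)$ works when $p\ne2$. After composing $\varphi$ with conjugation by an element of $Q$, we may assume that $c_j=1$ for $j\in O$.

Let $L\le A^r$ be spanned by the $e_i$ with $\ell(i)\le\ell(O)$. This submodule is $\theta$-stable, and the surjection

$$L\to A,\qquad x\mapsto\sum_{j\in O}x_j$$

intertwines $\theta$ with $\sigma$. In part (b) we have $L=A^r$. Thus $A/(1-\sigma)A$ is finite, a contradiction.

In part (a), take $J$ as in Lemma 6. Then $(A/J,\sigma)$ is a subquotient of $((A/J)^r,\theta)$. For an automorphism of a finite abelian group, the Reidemeister number equals the number of fixed points. It therefore cannot increase on passing to an invariant subgroup or a quotient. Hence $R(\varphi_1)\ge2^k$ for every $k$, again a contradiction.

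Finally, let $r=1$ in part (b). Lemma 3 gives $\varphi_1=c\sigma$ with $\sigma\in\operatorname{Aut}K$ and $c\,\sigma(A)=A$. Both $A$ and $\sigma(A)$ equal $\{a\in K:aA\subseteq A\}$. So $\sigma(A)=A$ and $c\in A^\times$. An inner automorphism makes $c=1$, and then $R(\varphi_1)=|A/(1-\sigma)A|=\infty$, a contradiction. ∎

*Proof of Corollary D.* The scalar subgroup of $\mathbf B_n(A)$ is trivial if $A^\times=1$ and is the centre otherwise. So $R_\infty$ for $\mathbb P\mathbf B_n(A)$ implies $R_\infty$ for $\mathbf B_n(A)$. The statements about these groups now follow from Theorem C(b).

Suppose that $\mathbf S_n^I(A)$ is finitely generated. The entries of its generators and their inverses generate the ring $A$. The case $I=\{1,\dots,n\}$ has just been treated. Otherwise the group embeds in $\mathbb P\mathbf B_n(A)$ as $U(A)\rtimes Q$. Since $n\ge4$, the pairs $\{1,2\}$ and $\{n-1,n\}$ are disjoint, and each meets $I$. So $(\alpha_1,\alpha_{n-1})\colon Q\to(A^\times)^2$ is onto, and Theorem C(a) applies. ∎

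## 5. Arithmetic lemmas

From now on $K$ is a global field, $A=\mathcal O_S$, and $\Gamma$ is $S$-arithmetic. We record three facts.

- The group $Q$ is a finite-index subgroup of $T(\mathcal O_S)$. Indeed, it is commensurable with $T(\mathcal O_S)$, and an element of $K$ with a power in $\mathcal O_S^\times$ lies in $\mathcal O_S^\times$.
- Nonzero ideals of $\mathcal O_S$ have finite index. Hence $\mathrm{GL}_d(K)$ carries lattices to lattices, and each $M'_k$ has finite index in $M_k$.
- If $\sigma$ is transitive on $S$, then only one place of $K^\sigma$ lies below $S$. By the unit theorem, *an $S$-unit lying in $K^\sigma$ is then a root of unity.*

**Lemma 7.** *Let $\sigma\in\operatorname{Aut}K$ preserve $S$. Put $F=K^\sigma$, and let $S_F$ be the set of places of $F$ below $S$. Let $\theta$ be a $\sigma$-semilinear bijection of $V=K^d$, and $M$ a lattice with $\theta M=M$. Then $R(\theta|_M)<\infty$ if and only if $\theta$ fixes no nonzero vector of $V$. In that case, with normalized absolute values,*

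$$R(\theta|_M)=\prod_{v\in S_F}|\det\nolimits_F(1-\theta)|_v .$$

*In all cases, the eigenvalues of the $F$-linear maps $\theta^{\pm1}$ are integral over $\mathcal O_{S_F}$.*

*Proof.* The ring $\mathcal O_S$ is a finite $\mathcal O_{S_F}$-module. So $M$ is discrete and cocompact in $\prod_{v\in S_F}V\otimes_FF_v$. If $1-\theta$ is invertible, comparing covolumes gives the formula. Otherwise $M$ has infinite image in $V/(1-\theta)V$. Finally, $\theta^{\pm1}$ preserve the finitely generated module $\mathcal O_{S_F}M$, which spans $V$. ∎

**Lemma 8.** *Let $Q\le T(\mathcal O_S)$ have finite index. Let $\bar\varphi\in\operatorname{Aut}Q$ satisfy (3.3), where $\sigma$ preserves $S$ and $\pi$ is a diagram automorphism of order $\nu$. Then $R(\bar\varphi)<\infty$ if and only if $\sigma^\nu$ is transitive on $S$. In that case*

$$R(\bar\varphi)=|S|^{|\Delta/\langle\pi\rangle|}\,|\operatorname{Fix}\bar\varphi|.$$

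*Proof.* Let $H\le\mathbb R^S$ be the hyperplane of vectors with sum zero. By the unit theorem, $Q\otimes\mathbb R=\mathbb R^\Delta\otimes H$, and $\bar\varphi$ acts as $\pi\otimes\sigma$. Hence

$$\det(1-\bar\varphi)=\prod_{O\in\Delta/\langle\pi\rangle}\det(1-\sigma^{|O|}\mid H).$$

A factor equals $|S|$ if $\sigma^{|O|}$ is transitive, and $0$ otherwise. All orbits have length $1$ or $\nu$, and some orbit has length $\nu$. ∎

The next lemma is the classical alcove argument; compare Kostant [Ko].

**Lemma 9.** *Let $\Psi$ be a reduced irreducible root system with Coxeter number $h$, and let $W$ be a finite cyclic group. If a homomorphism $\mathbb Z\Psi\to W$ is nontrivial on every root, then $|W|\ge h$.*

*Proof.* Put $w=|W|$. Lift the homomorphism to a real linear form that takes values in $\frac1w\mathbb Z\setminus\mathbb Z$ on all roots. The affine Weyl group preserves this condition, so we may assume that the form lies in the fundamental alcove. It is then at least $1/w$ on each simple root and less than $1$ on the highest root. That root has height $h-1$, so $h-1<w$. ∎

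## 6. Groups without $R_\infty$

We show that each condition of Theorem A is sufficient for adjoint groups.

### 6.1. Condition (1)

Let $\sigma$ be transitive on $S$, of order $m$, with $|W(\sigma)|\ge h$. Choose $\gamma\in K^\times$ such that $\zeta=\operatorname{Nm}_\sigma\gamma$ generates $W(\sigma)$. Define $c\in T(K)$ by $\alpha_i(c)=\gamma$ for all $i$.

The automorphism $\varphi=\iota_c\circ\sigma$ of $B(K)$ has finite order, since $\varphi^m$ is conjugation by $(\zeta,\dots,\zeta)$. Put

$$N=\bigcap_j\varphi^j(U(\mathcal O_S)),\qquad Q=\{t^{|\mu(K)|}:t\in T(\mathcal O_S)\}.$$

The group $N$ is an intersection of finitely many $T(K)$-conjugates of $U(\mathcal O_S)$. So it has finite index in $U(\mathcal O_S)$ and is normalized by $T(\mathcal O_S)$. The group $Q$ is torsion-free, $\sigma$-stable and of finite index in $T(\mathcal O_S)$. Norms of $S$-units are roots of unity, so $\operatorname{Nm}_\sigma\alpha(t)=1$ for all $t\in Q$ and $\alpha\in\Phi$.

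Thus $\Gamma=N\rtimes Q$ is $S$-arithmetic and $\varphi$-stable. For $t\in Q$ and a positive root $\alpha$, the map induced by $\iota_t\varphi$ on $Ke_\alpha$ is $\alpha(t)\gamma^{\operatorname{ht}\alpha}\sigma$. Its $m$-th power is $\zeta^{\operatorname{ht}\alpha}$. This is not $1$, because $0<\operatorname{ht}\alpha<h$. Lemmas 7 and 8 and (2.3) give

$$|S|^r\le R(\varphi|_\Gamma)<\infty .$$

If $p>0$, the determinants in Lemma 7 are algebraic over $\mathbb F_p$, so they have absolute value $1$. In that case $R(\varphi|_\Gamma)=|S|^r$.

### 6.2. Condition (2)

Since $p\ne2$, we can identify $U(K)$ with $K^2\times K$ under the law

$$(x,z)(x',z')=(x+x',\,z+z'+\det(x,x')).$$

The corresponding matrix has superdiagonal $x$ and corner entry $(z+x_1x_2)/2$. The group $\Gamma=\mathcal O_S^2\times\mathcal O_S$ contains $U(\mathcal O_S)$ with index $|\mathcal O_S/2\mathcal O_S|$. It is $S$-arithmetic in $B(K)$, since $T(\mathcal O_S)$ is finite.

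For $0\ne a\in\mathcal O_S$, let $P=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. Then $\varphi(x,z)=(Px,-z)$ is an automorphism, and $\det(1-P)=-a$. Lemma 1 gives

$$|\mathcal O_S/a\mathcal O_S|\le R(\varphi)\le|\mathcal O_S/a\mathcal O_S|\,|\mathcal O_S/2\mathcal O_S|.$$

So $\Gamma$ fails $R_\infty$, and its spectrum is infinite.

### 6.3. Condition (3)

Let $\sigma\in\operatorname{Aut}K_0$ be transitive on $S_0$, of order $m$. Put $A_0=\mathcal O_{S_0}$ and $d=[K:K_0]\ge2$. The ring $\mathcal O_S$ is the integral closure of $A_0$ in $K$ and is a finite $A_0$-module. So it has a finite-index submodule $M\cong A_0^d$. Since $|S_0|=|S|$, the torsion-free group $Q=(A_0^\times)^{|\mu(K)|}$ has finite index in $\mathcal O_S^\times$.

Choose $a$ in the infinite ring $A_0^\sigma$ such that no $m$-th root of unity is a root of $Y^d-aY+1$. Let $P\in\mathrm{GL}_d(A_0^\sigma)$ be the companion matrix of this polynomial, and put $\theta=P\circ\sigma$ on $M$.

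Then $(x,t)\mapsto(\theta x,\sigma t)$ is an automorphism of the $S$-arithmetic group $M\rtimes Q$. For $t\in Q$ we have $(t\theta)^m=\operatorname{Nm}_\sigma(t)P^m=P^m$, which fixes no nonzero vector. Lemma 1, together with Lemmas 7 and 8 for $(K_0,S_0)$, shows that the Reidemeister number is finite.

## 7. Proofs of Theorems A and B

Let $\Gamma\le B(K)$ be $S$-arithmetic, and let $\varphi\in\operatorname{Aut}\Gamma$ have $R(\varphi)<\infty$.

### 7.1. Rank at least two

Assume that $r\ge2$ and that (2) fails. We prove that $h\le w(K,S)$.

If $|S|\ge2$, the group $Q$ separates the simple roots. So Propositions 4 and 5 apply in every case. They give $\sigma,\theta,\theta_0,\pi$ and $c$.

Since $\theta M_1=M_1$, the rings $\sigma(\mathcal O_S)$ and $\mathcal O_S$ are additively commensurable. The set $S$ consists of the places at which $\mathcal O_S$ is unbounded, so $\sigma$ preserves $S$. Let $m$ be the order of $\sigma$, let $F=K^\sigma$, and let $\nu\in\{1,2,3\}$ be the order of $\pi$. By Lemma 8, $\tau=\sigma^\nu$ is transitive on $S$.

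**Step 1: $\theta_0$ fixes no nonzero vector.** Lemma 1 gives $R(\varphi|_{N_1})<\infty$. Suppose that $R(\varphi|_{N_k})<\infty$. Then $R(\varphi_k)<\infty$, and so $R(\theta|_{M'_k})<\infty$, because $M_k/M'_k$ is finite. By Lemma 7, $\theta$ fixes no nonzero vector of $\mathfrak u_k$. Hence $\operatorname{Fix}\varphi_k$ is finite, and Lemma 1 gives $R(\varphi|_{N_{k+1}})<\infty$.

By induction, $\det_F(1-\theta)\ne0$ on $\mathfrak u$. The claim follows, since $\theta$ and $\theta_0$ have the same characteristic polynomial over $F$.

**Step 2: $\theta_0$ has finite order.** By (3.2), $\theta_0^\nu=\operatorname{Ad}(b)\circ\tau$, where $b\in T(K)$ is given by

$$\alpha(b)=\prod_{j=0}^{\nu-1}\sigma^j\big((\pi^{-j}\alpha)(c)\big).$$

Let $m'$ be the order of $\tau$. Then $\theta_0^{\nu m'}=\operatorname{Ad}(z)$, where $\alpha(z)=\operatorname{Nm}_\tau\alpha(b)$. For a positive root $\alpha$, the number $\alpha(z)$ is a root of the characteristic polynomial of $\theta_0^{\nu m'}$ over $F$. By Lemma 7 it is an $S$-unit. It lies in $K^\tau$, so it is a root of unity. Thus $\theta_0$ has finite order, and $\alpha(z)\in W(\tau)$ for every root $\alpha$.

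**Step 3: the case $\nu\mid m$.** This includes $\nu=1$. Here $\theta_0^m=\operatorname{Ad}(z)$. Suppose that $\alpha(z)=1$ for some positive root $\alpha$. Then $\ker(\theta_0^m-1)$ is a nonzero $K$-subspace on which $\theta_0$ defines a semilinear action of $\operatorname{Gal}(K/F)$. Galois descent gives a nonzero fixed vector, contrary to Step 1.

So $\alpha\mapsto\alpha(z)$ is nontrivial on every root. Lemma 9 gives $|W(\tau)|\ge h$.

**Step 4: the case $\nu\nmid m$.** Now $\nu$ is prime and $\langle\tau\rangle=\langle\sigma\rangle$. Define $\chi\colon\mathbb Z\Phi\to F^\times$ by $\chi(\alpha)=\operatorname{Nm}_\sigma\alpha(c)$. Then

$$\alpha(z)=\chi(\alpha+\pi\alpha+\dots+\pi^{\nu-1}\alpha).$$

For a $\pi$-orbit $O$ of positive roots, let $\beta_O$ be the sum of its elements. The displayed formula shows that the norm $\chi(\beta_O)$ is a root of unity. Hence $\chi(\beta_O)\in W(\tau)$. Step 1 imposes two further conditions.

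- If $|O|=\nu$, then $\chi(\beta_O)\ne1$. Otherwise, for $\alpha\in O$, Hilbert's Theorem 90 gives a nonzero $x\in Ke_\alpha$ fixed by $\theta_0^\nu$. Then $x+\theta_0x+\dots+\theta_0^{\nu-1}x$ is a nonzero fixed vector of $\theta_0$.
- If $O=\{\alpha\}$, write $\hat\pi e_\alpha=\eta e_\alpha$ with $\eta=\pm1$. Then $\eta^m\chi(\alpha)\ne1$, again by Hilbert's Theorem 90.

Suppose first that $\Phi$ is not of type $A_{2n}$. We use the standard facts on folding (see [Ka, §7.9]). The sign $\eta$ is always $1$, and the $\beta_O$ are the positive roots of the following root system $\Psi$.

| $(\Phi,\nu)$ | $(A_{2n-1},2)$ | $(D_n,2)$ | $(E_6,2)$ | $(D_4,3)$ |
|---|---|---|---|---|
| $\Psi$ | $B_n$ | $C_{n-1}$ | $F_4$ | $G_2$ |
| Coxeter number of both | $2n$ | $2n-2$ | $12$ | $6$ |

So $\chi\colon\mathbb Z\Psi\to W(\tau)$ is nontrivial on every root of $\Psi$. Lemma 9 gives $|W(\tau)|\ge h$.

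Now let $\Phi=A_{2n}$, so that $m$ is odd. Write the roots as $\varepsilon_i-\varepsilon_j$ with $-n\le i,j\le n$. Then $\pi(\varepsilon_i-\varepsilon_j)=\varepsilon_{-j}-\varepsilon_{-i}$. A fixed positive root has the form $\beta+\pi\beta$, with root vector $\pm[e_\beta,\hat\pi e_\beta]$. So $\eta=-1$.

Put $y_i=\chi(\varepsilon_i-\varepsilon_{-i})\in W(\tau)$. Then $y_0=1$ and $y_{-i}=y_i^{-1}$. The orbits of length $2$ give $y_i\ne y_j$ for $i\ne\pm j$. In particular $y_i\neq 1$ for $i\ne0$. The fixed roots give $y_i\ne-1$, and hence $y_i\ne y_{-i}$, for $i\ne0$. Thus the $y_i$ are distinct, and $|W(\tau)|\ge2n+1=h$.

In all cases $h\le|W(\tau)|\le w(K,S)$, so (1) holds.

**Remark 10.** If $N=U(\mathcal O_S)$, then $c\in T(\mathcal O_S)$. Steps 3 and 4 then give the stronger inequality $h\le|\operatorname{Nm}_\tau(\mathcal O_S^\times)|$.

### 7.2. Proof of Theorem B

Keep the assumptions of Section 7.1. The eigenvalues of $\theta$ over $F$ are roots of unity other than $1$, and only one place of $F$ lies below $S$. Put $D=[K:\mathbb Q]$ if $p=0$, and $D=0$ if $p>0$. Lemma 7 gives

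$$R(\varphi_k)\le[M_k:M'_k]\,R(\theta|_{M'_k})\le[M_k:M'_k]\,2^{D\dim_K\mathfrak u_k}.$$

The same bound holds for every $\iota_g\varphi$ with $g\in\Gamma$, since its Reidemeister number is also finite. Moreover $|\operatorname{Fix}\bar\varphi|\le|\mu(K)|^r$. By (2.3) and Lemma 8,

$$R(\varphi)\le\big(|S|\,|\mu(K)|\big)^r\;2^{D|\Phi^+|}\prod_k[M_k:M'_k].$$

The right side does not depend on $\varphi$, so the spectrum is finite. The assertion about case (2) was proved in Section 6.2. ∎

If $p>0$ and $N=U(\mathcal O_S)$, then $M'_k=M_k$ by $(*)$. The argument then gives the exact value $R(\varphi)=|S|^{|\Delta/\langle\pi\rangle|}|\operatorname{Fix}\bar\varphi|$ whenever $R(\varphi)$ is finite.

### 7.3. Rank one

Suppose that $|S|=1$. If $p=0$, then $w(K,S)=|\mu(K)|\ge2=h$, so (1) holds. If $p>0$, then (3) holds with $K_0=K^p$.

Suppose that $|S|\ge2$, and take $K_0$ and $\sigma$ from Lemma 3. The group $Q$ contains elements of infinite order, so $K_0$ is a global field and $[K:K_0]<\infty$.

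By the unit theorem, a place $v$ lies in $S$ exactly when $|t|_v\ne1$ for some $t\in Q$. Hence $S$ contains every place above $S_0$, and $\sigma$ preserves $S_0$. The group $Q\le\mathcal O_{S_0}^\times$ has rank $|S|-1$, so $|S_0|=|S|$. Lemma 8 for $(K_0,S_0)$ now shows that $\sigma$ is transitive on $S_0$. If $K_0\ne K$, then (3) holds.

If $K_0=K$, then $\varphi_1=c\sigma$ for some $c\in K^\times$. Lemma 1 gives $R(\varphi_1)<\infty$. By Lemma 7, $\operatorname{Nm}_\sigma c$ is an $S$-unit and $c\sigma$ fixes no nonzero vector. So $\operatorname{Nm}_\sigma c\in W(\sigma)$, and $\operatorname{Nm}_\sigma c\ne1$ by Hilbert's Theorem 90. Thus $w(K,S)\ge2$, and (1) holds.

This proves Theorem A for adjoint groups.

### 7.4. Reductive groups

Let $\tilde B=U\rtimes\tilde T$ be a Borel subgroup of a split reductive group with centre $Z$. Let $\rho\colon\tilde B\to B$ be the adjoint quotient. The map $\tilde T(\mathcal O_S)\to T(\mathcal O_S)$ has finite cokernel. So $\rho$ sends $S$-arithmetic subgroups to $S$-arithmetic subgroups.

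Let $\tilde\Gamma\le\tilde B(K)$ be $S$-arithmetic. We claim that $C=\tilde\Gamma\cap Z(K)$ is characteristic. A central element of $\tilde\Gamma$ acts trivially on $\mathfrak u_1$, so it has the form $zu$ with $z\in Z(K)$ and $u\in U(K)$.

- If $|S|\ge2$, no root is trivial on $\tilde\Gamma$. Considering the lowest-height term of $u$ shows that $u=1$. So $C$ is the centre of $\tilde\Gamma$.
- If $|S|=1$, then $C$ is finite. It consists exactly of the central elements of finite order, the order being required to be prime to $p$ when $p>0$.

This proves the claim. Hence, if $\tilde\Gamma$ fails $R_\infty$, so does $\rho(\tilde\Gamma)\cong\tilde\Gamma/C$, and one of (1)–(3) holds.

Conversely, every example of Section 6 has the form $N\rtimes Q$, with $Q$ torsion-free and both factors $\varphi$-stable. Let $T_0\le\tilde T(\mathcal O_S)$ be torsion-free of finite index. By Lemma 1, we may replace $Q$ by a subgroup of powers and so assume that $Q\le\rho(T_0)$.

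The preimage of $Q$ in $T_0$ splits as $Q\times\mathbb Z^k$, with $\mathbb Z^k$ central. So $(N\rtimes Q)\times\mathbb Z^k$ is an $S$-arithmetic subgroup of $\tilde B(K)$. Its automorphism $\varphi\times(-1)$ has Reidemeister number $2^kR(\varphi)<\infty$. This completes the proof of Theorem A. ∎

## 8. Consequences

**Number fields.** If $\sigma$ is transitive on $S$, then $K^\sigma$ is $\mathbb Q$ or imaginary quadratic. So $w(K,S)\le6$, with equality for $K=\mathbb Q(\sqrt{-3})$ and $|S|=1$. The types that admit an $S$-arithmetic subgroup of $B$ without $R_\infty$ over some number field are therefore exactly

$$A_1,\dots,A_5,\quad B_2,\quad B_3,\quad C_3,\quad D_4,\quad G_2 .$$

For example, for $n\ge7$, every $S$-arithmetic subgroup of $\mathbf B_n$ over every number field has $R_\infty$.

**Function fields.** Here every type occurs. Let $K=\mathbb F_q(X)$ and $S=\mathbb P^1(\mathbb F_q)$. Let $\sigma\in\mathrm{PGL}_2(\mathbb F_q)$ generate a nonsplit torus. It has order $q+1$ and is transitive on $S$. A constant $a$ has norm $a^{q+1}=a^2$, so $w(K,S)\ge(q-1)/2$.

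For $q\ge2h+1$, Section 6.1 gives an $S$-arithmetic group with an automorphism of Reidemeister number exactly $(q+1)^r$. By Bux's theorem [B], this group is of type $F_{|S|-1}=F_q$. So neither large rank nor high finiteness length forces $R_\infty$.

**Problem 1.3 of [LS2].** The problem asks, in each characteristic, for one global field and $S$-arithmetic groups $\Gamma_n$ of full derived length with two properties. The groups $\Gamma_2$ and $\Gamma_3$ should each have a Reidemeister number other than $1$ and $\infty$. The groups $\Gamma_n$ with $n\ge4$ should have $R_\infty$.

The answer is yes. For $p=0$, take $K=\mathbb Q(\zeta_{12})$ with its two infinite places, and let $\sigma$ generate $\operatorname{Gal}(K/\mathbb Q(\zeta_3))$. For $p>0$, take $K=\mathbb F_{p^2}(X)$, $S=\{0,\infty\}$ and $\sigma(X)=X^{-1}$.

In both cases $W(\sigma)$ contains the squares of the roots of unity of $K^\sigma$, so $|W(\sigma)|\ge3$. For $n=2,3$, Section 6.1 gives $\Gamma_n\le\mathbb P\mathbf B_n(K)$ and $\varphi$ with $2^{n-1}\le R(\varphi)<\infty$. For $n\ge4$, take $\Gamma_n=\mathbb P\mathbf B_n(\mathcal O_S)$ and apply Corollary D. All these groups are Zariski dense, so they have full derived length.

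**Unitriangular groups.** Let $|S|=1$, so that $w(K,S)=|\mathcal O_S^\times|$. With $\sigma=\mathrm{id}$, the group of Section 6.1 is $U(\mathcal O_S)$ itself. Hence, for $n\ge4$, and also for $n=3$ when $p=2$,

$$\mathbf U_n(\mathcal O_S)\text{ has }R_\infty\iff n>|\mathcal O_S^\times|.$$

For $\mathbb Z$ and imaginary quadratic rings of integers, this closes the gap between Nasybullov's bounds when $n\geq4$. In particular, among these rings, the failure of $R_\infty$ for $\mathbf U_4$ mentioned in [LS2, §6] occurs only for $\mathbb Z[i]$ and $\mathbb Z[\zeta_3]$. For odd $p$, Section 6.2 shows that $\mathbf U_3(\mathcal O_S)$ fails $R_\infty$.

**Table 1 of [LS2].** Corollary D and the preceding paragraph settle every unknown entry except for the groups

$$\mathbb PB_n^+(A)=\mathbf U_n(A)\rtimes\langle X\rangle^{n-1},\qquad B_n^+(A)\cong\mathbb PB_n^+(A)\times\mathbb Z,$$

where $A=\mathbb F_q[X^{\pm1}]$ and $n\ge3$. The factor $\mathbb Z$ is the centre, so one of these groups has $R_\infty$ exactly when the other does. We claim that

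$$\mathbb PB_n^+(A)\text{ has }R_\infty\iff n>\frac{q-1}{\gcd(2,q-1)} .$$

Suppose that $R(\varphi)<\infty$. By (3.3), $\sigma(X)=X^{\pm1}$. Since $\tau$ is transitive on $\{0,\infty\}$, we get $\tau(X)=X^{-1}$ and $\operatorname{Nm}_\tau X=1$. The group $\operatorname{Nm}_\tau(\mathbb F_q^\times)$ is the group of squares if $\tau$ fixes $\mathbb F_q$ pointwise, and is a proper subgroup of $\mathbb F_q^\times$ otherwise. Remark 10 gives $n\le(q-1)/\gcd(2,q-1)$.

Conversely, suppose that this inequality holds. The argument of Section 6.1 applies with $\sigma$ the $\mathbb F_q$-automorphism $X\mapsto X^{-1}$, with $\gamma$ a generator of $\mathbb F_q^\times$, and with $Q=\langle X\rangle^{n-1}$. Indeed, $Q$ has trivial norms, and $\zeta=\gamma^2$ has order at least $n$.
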